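\documentclass[11pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\D}{\mathrm D}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\bY}{\mathbf Y}
\newcommand{\E}{\mathcal E}
\newcommand{\Es}{\mathcal E_{\rm s}}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\Div}{\mathop{\rm Div}\nolimits}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}

\begin{document}

\par\noindent{\LARGE\bf
Generalized symmetries and conservation laws\\ of water-wave problem in arbitrary dimension\par}

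\vspace{7mm}\par\noindent\hspace*{5mm}\parbox{150mm}{\small
In 1982, Benjamin and Olver found twelve conservation laws of three-dimensional irrotational water waves,
eleven of which persist under surface tension.
Olver then showed that the analogous list for planar waves without surface tension is complete.
We prove completeness in every space dimension $n\geqslant2$, with or without gravity and surface tension.
The space of local conservation laws has dimension $\frac12n(n+3)+3$ without surface tension
and $\frac12n(n+3)+2$ with it.
Densities and fluxes may be arbitrary smooth functions of time, position
and derivatives of any order of the velocity potential and of the surface elevation.
We also prove that every generalized symmetry of the problem is a Lie symmetry.
The main tool is a coordinate system on the infinite prolongation of the boundary conditions
that is formed by the Neumann data of the successive time derivatives of the potential.
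}\par\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

One of the oldest free-boundary problems of mathematical physics
describes the irrotational motion of an ideal incompressible fluid under a free surface.
Let $\bx=(x,y)\in\mathbb R^{n-1}\times\mathbb R$, $n\geqslant2$, and let the fluid lie below the graph $y=\eta(t,x)$.
The velocity potential~$\varphi(t,\bx)$ and the elevation~$\eta$ satisfy the system
\begin{gather}\label{eq:WW}
\begin{split}
&\Delta\varphi=0\quad\mbox{for}\quad y<\eta,\\
&\mathcal K:=\eta_t-N\cdot\nabla\varphi=0,\quad
\mathcal P:=\varphi_t+\tfrac12|\nabla\varphi|^2+g\eta-\sigma\kappa=0\quad\mbox{for}\quad y=\eta.
\end{split}
\end{gather}
Here $\D=(\D_1,\dots,\D_{n-1})$ is the gradient with respect to~$x$ along the surface,
$N:=(-\D\eta,1)$ and $\kappa:=\D\cdot(\D\eta/|N|)$.
The real constants~$g$ and~$\sigma$ are the gravity acceleration and the coefficient of surface tension.
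The problem~\eqref{eq:WW} is variational~\cite{luke1967} and Hamiltonian~\cite{zakh1968}.

Its symmetry analysis goes back to Benjamin and Olver~\cite{benj1982}.
For $\sigma=0$, they computed the Lie invariance algebras for $n=2$ and $n=3$, which have dimensions nine and thirteen,
and derived from them eight and twelve conservation laws, respectively.
These express the balance of mass, momentum, centroid position, angular momentum and energy, and a virial identity.
Only the last one is destroyed by surface tension.
See also~\cite{long1983} for a direct derivation.
Since many long-wave approximations of~\eqref{eq:WW} have infinitely many local conservation laws,
it is natural to ask whether these lists are complete.
Olver~\cite{olve1983} proved that this is so for $n=2$ and $\sigma=0$, using complex analysis.
To the best of our knowledge, the question has remained open
both for three-dimensional waves and for waves with surface tension.

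The local conservation laws of the three-dimensional incompressible Euler equations
were recently classified by Shevyakov~\cite{shev2026}.
That result does not apply to~\eqref{eq:WW}.
Inside a potential flow there are infinitely many additional conserved currents, those of the Laplace equation,
and the whole problem is to decide which of them are compatible with the boundary conditions.

In the present paper, we answer the completeness question for all values of~$n$, $g$ and~$\sigma$.
In particular, \emph{three-dimensional water waves have exactly twelve independent local conservation laws if $\sigma=0$
and exactly eleven if $\sigma\ne0$, and planar waves with $\sigma\ne0$ have exactly seven.}
Olver's theorem is recovered as a special case.

We take the leading idea from the study of a submodel of the dispersionless Nyzhnyk equation
by Vinnichenko, Boyko and Popovych~\cite{vinn2025}, which builds on~\cite{popo2024}.
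There, the usual parametric derivatives are traded for coordinates on which a total derivative acts as a shift.
A partial order is attached to these coordinates,
and the determining equations are split from the highest order downward, with no a priori bound on the order.
For~\eqref{eq:WW}, suitable coordinates are the Neumann data of $\varphi,\varphi_t,\varphi_{tt},\dots$ on the free surface.
Splitting with respect to them shows that the leading part of the linearization of a symmetry
preserves the homogeneous Dirichlet condition on the free surface.
Since the surface can be tilted, this forces the symmetry to be of low order.

The paper is organized as follows.
The objects to be classified are defined in Section~\ref{sec:Notions},
and the adapted coordinates are constructed in Section~\ref{sec:Coords}.
Section~\ref{sec:Aux} contains two lemmas on harmonic differential functions.
Generalized symmetries are described in Theorem~\ref{thm:Syms} of Section~\ref{sec:Syms}.
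Conservation laws are described in Theorem~\ref{thm:CLs} of Section~\ref{sec:CLs},
and Corollary~\ref{cor:Densities} restates the answer in terms of surface densities.
In Section~\ref{sec:Conclusion}, we discuss the scope of the results.

\section{Symmetry-like objects of free-boundary problem}\label{sec:Notions}

The passage to the freely falling frame,
\begin{gather}\label{eq:Fall}
\tilde t=t,\quad \tilde x=x,\quad \tilde y=y+\tfrac12gt^2,\quad \tilde\eta=\eta+\tfrac12gt^2,\quad
\tilde\varphi=\varphi+gty+\tfrac16g^2t^3,
\end{gather}
maps~\eqref{eq:WW} to the same problem with $g=0$ and respects all the notions introduced below.
Hence we set $g=0$.
Gravity is restored by reading the final formulas in the variables~\eqref{eq:Fall}.

A \emph{bulk function} is a smooth function of $t$, $\bx$ and finitely many derivatives of~$\varphi$.
A \emph{surface function} is a smooth function of $t$, $x$, finitely many derivatives of~$\eta$
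and the values at $y=\eta$ of finitely many derivatives of~$\varphi$.
Time derivatives are allowed, and the functions are defined for all values of their arguments.
In relations on the surface, bulk functions are evaluated at $y=\eta$.
The symbols $\p_t$, $\p_y$, $\nabla$ and~$\Delta$ denote total derivative operators in the bulk,
whereas $\D_t$ and~$\D$ act along the surface.

Let $\E$ be the manifold defined in the bulk jet space by the Laplace equation and its differential consequences.
Let $\Es$ be the manifold defined in the same way in the surface jet space by all three equations~\eqref{eq:WW}.
Denote
\[
\bu:=\nabla\varphi,\quad q:=\varphi_t+\tfrac12|\bu|^2,\quad \mathfrak D:=\D_t+V\cdot\D,
\]
where $V$ is the horizontal part of~$\bu$ on the surface.
On~$\Es$, we have $\mathfrak DR=\p_tR+\bu\cdot\nabla R$ for any bulk function~$R$, and $\D\cdot V=-N\cdot\bu_y$.
Therefore, the linearizations of the boundary conditions in the direction $(\delta\varphi,\delta\eta)=(f,\xi)$ are
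\begin{gather}\label{eq:Lin}
\delta\mathcal K=\D_t\xi+\D\cdot(V\xi)-N\cdot\nabla f,\qquad
\delta\mathcal P=\mathfrak Df+\mathcal M\xi.
\end{gather}
The operator $\mathcal M\xi:=q_y\xi-\sigma\D\cdot(M\D\xi)$ with $M:=|N|^{-1}I-|N|^{-3}\D\eta\otimes\D\eta$
is formally self-adjoint.

A \emph{generalized symmetry} of~\eqref{eq:WW}, in evolution form, is a pair $(\Lambda,\zeta)$
of a bulk function and a surface function such that
\begin{gather}
\Delta\Lambda=0\quad\mbox{on }\E,\label{eq:S0}\\
\mathfrak D\zeta+\zeta\,\D\cdot V=N\cdot\nabla\Lambda\quad\mbox{on }\Es,\label{eq:S1}\\
\mathfrak D\Lambda+\mathcal M\zeta=0\quad\mbox{on }\Es.\label{eq:S2}
\end{gather}
We identify pairs with the same restrictions to~$\E$ and~$\Es$.

A \emph{conserved current} of~\eqref{eq:WW} consists of
a tuple $\mathsf F=(B,F)$ of $1+n$ bulk functions and a tuple $\mathsf J=(T,J)$ of $1+(n-1)$ surface functions such that
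\begin{gather}\label{eq:CC}
\begin{split}
&\dv\mathsf F:=\p_tB+\nabla\cdot F=0\quad\mbox{on }\E,\\
&\Div\mathsf J:=\D_tT+\D\cdot J=\mathsf F\cdot\mathsf N\quad\mbox{on }\Es,\qquad \mathsf N:=(-\eta_t,N).
\end{split}
\end{gather}
Then the quantity $\int B\,{\rm d}\bx+\int T\,{\rm d}x$
changes only through fluxes across the fixed part of the boundary of the fluid region under consideration.
Thus no condition at the bottom is needed.
A conserved current is \emph{trivial} if
\begin{gather}\label{eq:Triv}
\mathsf F^\mu=\p_\nu U^{\mu\nu}\quad\mbox{on }\E,\qquad
\mathsf J^i=\mathsf N_\mu U^{\mu i}+\D_jC^{ij}\quad\mbox{on }\Es
\end{gather}
for skew-symmetric matrices~$U$ and~$C$ of bulk and surface functions, respectively.
The indices $\mu$ and~$\nu$ label $(t,\bx)$, the indices $i$ and~$j$ label $(t,x)$, and repeated indices are summed.
Any current of the form~\eqref{eq:Triv} is conserved, and its densities are
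\begin{gather}\label{eq:TrivDens}
B=\nabla\cdot G,\quad T=-G\cdot N+\D\cdot C^0
\end{gather}
with $G^\mu=U^{t\mu}$ and $(C^0)^j=C^{tj}$.
\emph{Conservation laws} are classes of conserved currents modulo trivial ones.
The conserved surface densities of~\cite{benj1982,olve1983} correspond to the case $B=0$.

\section{Adapted coordinates}\label{sec:Coords}

Denote $\varphi_k:=\p_t^k\varphi$, and let $\mathcal H_m$ be the space of harmonic homogeneous polynomials of degree~$m$.
As coordinates on~$\E$, we use $t$, $\bx$
and the homogeneous components $\varphi_{k,m}\in\mathcal H_m$ of the spatial Taylor series of~$\varphi_k$ at~$\bx$.

The surface jet space is coordinatized by $t$, $x$
and the $(t,x)$-derivatives of~$\eta$ and of the traces of $\p_y^j\varphi$, $j\geqslant0$.
Let $\psi$ be the trace of~$\varphi$. Then
\[
\mathcal K=\eta_t+\D\eta\cdot\D\psi-|N|^2\varphi_y,\qquad
\p_y^j\Delta\varphi=|N|^2\p_y^{j+2}\varphi+\cdots,
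\]
where the dots involve only~$\eta$, traces with fewer $y$-differentiations and their derivatives along the surface.
Up to a multiple of~$\mathcal K$, the function~$\mathcal P$ takes the well-known form~\cite{crai1993,zakh1968}
\begin{gather}\label{eq:Ber}
\psi_t+\frac12|\D\psi|^2-\frac{(\eta_t+\D\eta\cdot\D\psi)^2}{2|N|^2}-\sigma\kappa.
\end{gather}
Hence the $(t,x)$-derivatives of $\mathcal K$, $\mathcal P$ and $\p_y^j\Delta\varphi$, $j\geqslant0$, jointly with
\begin{gather}\label{eq:Coords1}
t,\quad x,\quad \D^\alpha\psi,\quad \D^\alpha\D_t^j\eta,\quad \alpha\in\mathbb N_0^{n-1},\ j\in\mathbb N_0,
\end{gather}
form a global coordinate system on the surface jet space, and~\eqref{eq:Coords1} are coordinates on~$\Es$.

Each point of~$\Es$ agrees, up to any prescribed order, with the jet of a local analytic solution of~\eqref{eq:WW}.
Indeed, take polynomials for $\eta$ and for the initial value of~$\psi$.
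The Cauchy--Kovalevskaya theorem first gives~$\psi$ annihilating~\eqref{eq:Ber},
and then a harmonic~$\varphi$ with the Cauchy data $\varphi=\psi$, $N\cdot\nabla\varphi=\eta_t$.

We replace the time derivatives of~$\eta$ by the Neumann data
\[
\chi_k:=N\cdot\nabla\varphi_k,\quad k\in\mathbb N_0.
\]
For a function~$R$ on~$\Es$, let $\ord R$ be the greatest~$k$ such that $R$ depends on some~$\D^\alpha\chi_k$,
and let $\ord R:=-1$ if there is no such~$k$.
This definition is justified by the following lemma.

\begin{lemma}\label{lem:Coords}
The functions $t$, $x$, $\D^\alpha\eta$, $\D^\alpha\psi$ and $\D^\alpha\chi_k$ are global coordinates on~$\Es$. Moreover,

(i) $\ord\varphi_k\leqslant k-1$, and all spatial derivatives of~$\varphi_k$ are of order at most~$k$;

(ii) $\ord\mathfrak DR=\ord R+1$ whenever $\ord R\geqslant0$;

(iii) $\ord\big(\varphi_k+k\chi_0\chi_{k-1}/|N|^2\big)\leqslant k-2$ for $k\geqslant2$.
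\end{lemma}

\begin{proof}
Let $\mathcal S_k$, $k\geqslant-1$, be the algebra of functions of the coordinates~\eqref{eq:Coords1} with $j\leqslant k+1$.
By~\eqref{eq:Ber}, $\D_t\mathcal S_k\subset\mathcal S_{k+1}$.
We show by induction that $\varphi_k$ and $\chi_k-\D_t^{k+1}\eta$ belong to~$\mathcal S_{k-1}$.
This is clear for $k=0$.
Suppose that it holds for some~$k$.
Then all spatial derivatives of~$\varphi_k$ belong to~$\mathcal S_k$,
since the jet of a harmonic function is determined by the jets of its Cauchy data and of the surface.
The induction step now follows from the identities
\begin{gather}\label{eq:Rec}
\varphi_{k+1}=\D_t\varphi_k-\chi_0\,\p_y\varphi_k,\quad
\chi_{k+1}=\D_t\chi_k-\chi_0\,N\cdot\nabla\p_y\varphi_k-(\D_tN)\cdot\nabla\varphi_k.
\end{gather}
Thus the change of coordinates is triangular,
$\mathcal S_k$ consists of the functions of order at most~$k$, and (i) holds.

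If $\ord R=k\geqslant0$, then
$\mathfrak DR\equiv\sum_\alpha R_{\D^\alpha\chi_k}\D^\alpha\chi_{k+1}$ modulo~$\mathcal S_k$, which gives~(ii).

Finally, $\p_y\varphi_k\equiv\chi_k/|N|^2$ modulo~$\mathcal S_{k-1}$,
and $\varphi_1=\sigma\kappa-\frac12|\bu|^2\equiv-\frac12\chi_0^2/|N|^2$ modulo~$\mathcal S_{-1}$.
The first identity in~\eqref{eq:Rec} then yields~(iii) by induction.
\end{proof}

Fix a point of~$\Es$.
We call a formal harmonic power series~$f$ in~$\bx$, centered at the corresponding point of the surface,
\emph{admissible} if it vanishes on the formal surface given by the values of~$\D^\alpha\eta$.
For such a series, $\nabla f=f_yN$ on the surface.
Let $\delta_k^f$ be the tangent vector to~$\Es$
that shifts each $\D^\alpha\chi_k$ by $\D^\alpha(N\cdot\nabla f)$ and leaves the other coordinates unchanged.
It annihilates the functions of order less than~$k$.
By Lemma~\ref{lem:Coords}, it preserves the spatial jets of $\varphi_0,\dots,\varphi_{k-1}$,
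shifts the spatial jet of~$\varphi_k$ by~$f$, and
\begin{gather}\label{eq:Shift}
\delta_{k-1}^f\varphi_k=-k\chi_0f_y,\quad k\geqslant2.
\end{gather}

\section{Auxiliary results}\label{sec:Aux}

Throughout this section, $\Lambda$ is a function on~$\E$ satisfying~\eqref{eq:S0}.
For $n=2$, we set $z:=x+\ii y$.
Then $t$, $\bx$, $\varphi_k$ and the complex variables $w_{k,m}:=\p_z^m\varphi_k$, $m\geqslant1$, are coordinates on~$\E$.
The $w_{k,m}$ are the $\bar z$-integrals of the Laplace equation, and we write~$w$ for their collection.

The first lemma is a version, with time as a parameter, of a known linearity property of symmetries of linear equations,
cf.~\cite{shap1992}.

\begin{lemma}\label{lem:Harm}
If $n\geqslant3$, then $\Lambda$ is affine in the coordinates~$\varphi_{k,m}$, with coefficients depending on $(t,\bx)$.
If $n=2$, then the derivatives $\p\Lambda/\p\varphi_k$ depend only on $(t,\bx)$,
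and the derivatives $\p\Lambda/\p w_{k,m}$ depend only on $(t,\bx,w)$ and are entire in~$w$.
\end{lemma}

\begin{proof}
Fix a harmonic function $\varphi(t,\bx)$.
Differentiating~\eqref{eq:S0} twice with respect to~$\varphi$,
we see that the Hessian of~$\Lambda$ at~$\varphi$ maps pairs of harmonic functions to harmonic functions.
Take
\[
f=\ee^{st+\boldsymbol\omega\cdot\bx},\quad f'=\ee^{s't+\boldsymbol\omega'\cdot\bx},
\]
where $\boldsymbol\omega$ and~$\boldsymbol\omega'$ run through irreducible components $\Gamma$ and~$\Gamma'$
of the complex null cone.
The value of the Hessian is $Hff'$,
where $H$ is a polynomial in $(s,\boldsymbol\omega,s',\boldsymbol\omega')$ with coefficients depending on $(t,\bx)$.
Its harmonicity means that
\[
2(\boldsymbol\omega\cdot\boldsymbol\omega')H+2(\boldsymbol\omega+\boldsymbol\omega')\cdot\nabla H+\Delta H=0.
\]
Collecting the terms of the highest degree in $(\boldsymbol\omega,\boldsymbol\omega')$,
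we obtain $H=0$ unless $\boldsymbol\omega\cdot\boldsymbol\omega'$ vanishes identically on $\Gamma\times\Gamma'$.

For $n\geqslant3$, the cone is irreducible and the jets of the above exponentials span the harmonic jets of any finite order.
Hence the Hessian is zero.
For $n=2$, we take the two different components.
Then the Hessian vanishes whenever one argument is holomorphic in~$z$ and the other is antiholomorphic.
Functions of~$t$ alone are of both kinds.
Thus all second derivatives of~$\Lambda$ with respect to jet variables that involve some~$\varphi_k$ vanish,
and so do the mixed derivatives with respect to~$w$ and~$\bar w$.
\end{proof}

For $n=2$, we need the family of \emph{flat flows} through an arbitrary point of space-time.
To simplify notation, we place the origin at this point.
Let $v\in\mathbb C$, $a\in\mathbb R\setminus\{0\}$, $|\tau|=1$ and $\Re\tau>0$, and set
\[
Z=Z_1+\ii Z_2:=\frac{z-vt}\tau-\frac\ii2at^2.
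\]
In the flat flow with the parameters $(v,a,\tau)$,
the fluid occupies the half-plane $Z_2<0$ and moves rigidly with the complex velocity $v+\ii a\tau t$.
The potential is affine in~$\bx$, and its summand depending only on~$t$ is chosen so that $q=aZ_2$.
This is a solution of~\eqref{eq:WW} for any~$\sigma$.
At the origin,
\begin{gather}\label{eq:Flat}
w_{0,1}=\tfrac12\bar v,\quad w_{1,1}=-\tfrac\ii2a\bar\tau,\quad w_{k,m}=0\ \mbox{ otherwise}.
\end{gather}
These values fill an open subset of the complex plane~$\Pi$ with the coordinates $(w_{0,1},w_{1,1})$.

In any dimension, let $\mathcal L_k$ denote the partial linearization of~$\Lambda$ with respect to the spatial jet of~$\varphi_k$.
At each point of~$\E$, it is a linear functional on formal harmonic series.

\begin{lemma}\label{lem:Rigid}
Let $k\geqslant0$ and $m_0\geqslant1$.
Suppose that at each point of~$\Es$, $\mathcal L_kf=0$ for all admissible series~$f$ without terms of degree less than~$m_0$.
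Then $\Lambda$ does not depend on $\varphi_{k,m}$ with $m\geqslant m_0$.
\end{lemma}

\begin{proof}
Assume the contrary, and let $m\geqslant m_0$ be the greatest degree for which $\Lambda$ depends on~$\varphi_{k,m}$.
Let $f_0\in\mathcal H_m$ vanish on the tangent hyperplane of the surface.
The trace of~$f_0$ on the surface vanishes to order $m+1$.
Hence the admissible series with the same Neumann data as~$f_0$ equals $f_0$ plus terms of higher degree.
It follows that
\begin{gather}\label{eq:Tang}
\frac{\p\Lambda}{\p\varphi_{k,m}}(f_0)=0\quad\mbox{on }\Es\quad
\mbox{if $f_0\in\mathcal H_m$ vanishes on the hyperplane $N^\perp$}.
\end{gather}

\noindent\emph{Case $n\geqslant3$.}
By Lemma~\ref{lem:Harm}, the functional in~\eqref{eq:Tang} depends only on $(t,\bx)$.
The slope~$\D\eta$ is an independent coordinate on~$\Es$.
By continuity, this functional annihilates all elements of~$\mathcal H_m$ that vanish on some hyperplane.
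They span a nonzero ${\rm O}(n)$-invariant subspace, which is the whole of~$\mathcal H_m$ by irreducibility.
This is a contradiction.

\medskip\noindent\emph{Case $n=2$.}
Let $\Psi:=\p\Lambda/\p w_{k,m}\not\equiv0$, and let $\tau:=(1+\ii\eta_x)/|N|$ be the unit tangent.
For $f_0=\Im(z/\tau)^m$, the condition~\eqref{eq:Tang} reads
\begin{gather}\label{eq:Real}
\Im(\tau^{-m}\Psi)=0\quad\mbox{on }\Es.
\end{gather}

Consider a flat flow.
In the moving coordinates $(t,Z_1,Z_2)$, with $\xi:=\delta\eta/|N|$ the normal displacement,
the linearized boundary conditions are
\[
\xi_t=f_{Z_2},\quad f_t+a\xi-\sigma\xi_{Z_1Z_1}=0\quad\mbox{for}\quad Z_2=0.
\]
For all $s,\omega\in\mathbb C$, they have the solution
\begin{gather}\label{eq:Modes}
f=(r-s^2)\ee^{st+\omega Z}+(r+s^2)\ee^{st+\omega\bar Z},\quad
\xi=-2\ii\omega s\,\ee^{st+\omega Z_1},\quad r:=\ii\omega(a-\sigma\omega^2).
\end{gather}
Each of these solutions defines a complex tangent vector to~$\Es$.
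Its components $\delta w$ and~$\delta\bar w$ are the values at the origin
of the corresponding holomorphic and antiholomorphic derivatives of~$f$;
the displacement of the surface does not contribute to them, as the unperturbed potential is affine in~$\bx$.
For $s^2=-r\ne0$, we get after rescaling the \emph{holomorphic mode}
\begin{gather}\label{eq:Hol}
f=\ee^{st+\omega Z},\quad \xi=\frac{\ii\omega}s\,\ee^{st+\omega Z_1},\quad\mbox{for which}\quad \delta\bar w=0.
\end{gather}

Fix $a$ and~$\tau$.
To a complex-linear form~$\ell$ in~$\delta w$ that depends holomorphically on~$\bar v$, we assign the polynomial in $(S,\omega)$
\[
P(\bar v;S,\omega):=\ell\big(\ee^{St+\omega(z/\tau-\ii at^2/2)}\big).
\]
It is divisible by~$\omega$, since each $w_{k,m}$ contains a differentiation with respect to~$z$.
It is zero only if $\ell=0$, since $t$ and $z/\tau-\ii at^2/2$ are coordinates near the origin.
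The value of~$\ell$ on $\ee^{st+\omega Z}$ is $P(\bar v;s-\omega v/\tau,\omega)$.
A holomorphic function of $(v,v')$ that vanishes for $v'=\bar v$ is zero.
This gives the following property.

\medskip\noindent
$(*)$ \emph{If $\omega\ne0$ and $P(\bar v;s-\omega v/\tau,\omega)$ equals a constant for all~$v$ in an open set,
then $P(\bar v;S,\omega)$ equals this constant for all~$S$.}
\medskip

Let $p\geqslant0$ be the greatest integer such that
all $w$-derivatives of~$\Psi$ of order less than~$p$ vanish on~$\Pi$ for all $(t,\bx)$.
It exists because $\Psi$ is entire in~$w$ and nonzero.

Suppose that $p\geqslant1$, and let $\Psi^{(p)}$ be the $p$th differential of~$\Psi$ with respect to~$w$ at the point~\eqref{eq:Flat}.
Expand~\eqref{eq:Real} to order~$p$ along curves in~$\Es$ through the jet of a flat flow.
After polarization and complexification, we obtain
\[
\tau^{-m}\Psi^{(p)}(\delta_1w,\dots,\delta_pw)=\tau^m\overline{\Psi^{(p)}}(\delta_1\bar w,\dots,\delta_p\bar w)
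\]
for any complex tangent vectors $\delta_1,\dots,\delta_p$.
If $\delta_1$ is a holomorphic mode, the right-hand side is zero.
The components~$\delta w$ of the solutions~\eqref{eq:Modes} span the space of the arguments~$w$ of~$\Psi$.
Hence for any fixed vectors $\gamma_2,\dots,\gamma_p$ of this space,
the form $\ell:=\Psi^{(p)}(\,\cdot\,,\gamma_2,\dots,\gamma_p)$ annihilates all holomorphic modes.
By~\eqref{eq:Flat}, $\ell$ is holomorphic in~$\bar v$, and $(*)$ gives $\ell=0$.
Thus $\Psi^{(p)}$ vanishes on an open subset of~$\Pi$, and therefore on~$\Pi$, for all $(t,\bx)$.
This contradicts the choice of~$p$.

Suppose that $p=0$.
Choose a point of space-time and a flat flow through it with $\Psi\ne0$, and let $v$ vary near the chosen value.
By~\eqref{eq:Real}, the function $\Im\log\Psi-m\arg\tau$ is locally constant on~$\Es$.
We differentiate it along~\eqref{eq:Hol}, using $\delta y=|N|\xi$ and $\delta\arg\tau=\xi_{Z_1}$.
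For $\ell:={\rm d}_w\Psi/\Psi$, this gives
\[
P(\bar v;s-\omega v/\tau,\omega)=\frac{2\omega(\gamma-m\omega)}s,\qquad \gamma:=|N|\Im\frac{\Psi_y}\Psi,
\]
where $\Psi_y$ is the partial derivative.
As $\omega\to0$ along the curve $s^2=-r$, we have $s\to0$ while $P/\omega$ stays bounded.
Hence $\gamma=0$ for each~$v$.
Now $(*)$ implies $P(\bar v;S,\omega)=-2m\omega^2/s$ for all~$S$.
This must hold for both roots~$s$ of the equation $s^2=-r\ne0$, which is impossible.
\end{proof}

\section{Generalized symmetries}\label{sec:Syms}

\begin{lemma}\label{lem:Point}
Any generalized symmetry of the problem~\eqref{eq:WW} is of the form
\begin{gather}\label{eq:Point}
\Lambda=c\varphi_t+\bY\cdot\bu+b\varphi+h,\qquad \zeta=c\eta_t-\bY\cdot N,
\end{gather}
where $c$ is a function of~$t$, and $\bY$, $b$ and~$h$ are functions of $(t,\bx)$.
\end{lemma}

\begin{proof}
Let $K\geqslant1$ be the least positive integer such that $\Lambda$ does not involve the jets of~$\varphi_k$ with $k>K$.
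By Lemma~\ref{lem:Coords}(i), $\ord(N\cdot\nabla\Lambda)\leqslant K$.
Since $\ord\D\cdot V\leqslant0$, the equation~\eqref{eq:S1} and Lemma~\ref{lem:Coords}(ii) give $\ord\zeta\leqslant K-1$.
The coefficients of~$\mathcal M$ are of order at most one.
Hence~\eqref{eq:S2} implies $\ord\mathfrak D\Lambda\leqslant\max(K-1,1)$, and thus
\begin{gather}\label{eq:Drop}
\ord\Lambda\leqslant\max(K-2,0)\quad\mbox{on }\Es.
\end{gather}
In particular, $\mathcal L_Kf=\delta_K^f\Lambda=0$ for each admissible~$f$.
By Lemmas~\ref{lem:Rigid} and~\ref{lem:Harm},
\[
\Lambda=c(t,\bx)\varphi_K+\Lambda_0,
\]
where $\Lambda_0$ involves only the spatial jets of $\varphi_0,\dots,\varphi_{K-1}$.

Suppose that $K\geqslant2$.
Then $\delta_{K-1}^f\Lambda=0$ by~\eqref{eq:Drop}.
In view of~\eqref{eq:Shift}, this means
\[
\mathcal L_{K-1}f=Kc\chi_0f_y.
\]
Lemma~\ref{lem:Rigid} with $m_0=2$ shows that $\Lambda$ does not depend on $\varphi_{K-1,m}$ with $m\geqslant2$.
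The remaining condition is
\begin{gather}\label{eq:W}
\mathbf W\cdot N=Kc\,\bu\cdot N\quad\mbox{on }\Es,\qquad \mathbf W:=\frac{\p\Lambda}{\p(\nabla\varphi_{K-1})}.
\end{gather}
If $n\geqslant3$, then $\mathbf W$ depends only on $(t,\bx)$, and differentiating with respect to~$\chi_0$ gives $c=0$.
If $n=2$, then $\mathbf W$, regarded as a complex number, equals $\Psi:=\p\Lambda/\p w_{K-1,1}$.
On flat flows, \eqref{eq:W} becomes $\Im\big((\Psi-Kcv)/\tau\big)=0$.
Differentiating with respect to~$\bar v$ and using~\eqref{eq:Flat}, we obtain
\[
\Psi_{\bar v}=-Kc\tau^2=Kc\,\bar w_{1,1}/w_{1,1}
\]
on an open subset of~$\Pi$.
The left-hand side is holomorphic in~$w_{1,1}$, so again $c=0$.
In both cases we get a contradiction with the minimality of~$K$.

Thus $K=1$.
Collecting the coefficients of~$\nabla\varphi_1$ in~\eqref{eq:S0}, we find $c=c(t)$.
Set $\zeta_0:=\zeta-c\eta_t$.
As $(\varphi_t,\eta_t)$ is a symmetry, the equations~\eqref{eq:S1} and~\eqref{eq:S2} reduce to
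\begin{gather}
\mathfrak D\zeta_0+\zeta_0\,\D\cdot V=N\cdot\nabla\Lambda_0-c_t\chi_0,\label{eq:S1'}\\
c_t\varphi_1+\p_t\Lambda_0+\bu\cdot\nabla\Lambda_0+\mathcal M\zeta_0=0.\label{eq:S2'}
\end{gather}
The right-hand side of~\eqref{eq:S1'} is of order at most zero, and hence $\ord\zeta_0=-1$.
Applying $\delta_1^f$ to~\eqref{eq:S2'}, we get $\mathcal L_0f+\zeta_0f_y=0$ for each admissible~$f$.
By Lemma~\ref{lem:Rigid} with $m_0=2$, $\Lambda_0=\Lambda_0(t,\bx,\varphi,\bu)$, and then
\[
\zeta_0=-N\cdot\p\Lambda_0/\p\bu.
\]
The left-hand side does not depend on~$\chi_0$, whereas $\p\bu/\p\chi_0=N/|N|^2$.
Therefore, the Hessian of~$\Lambda_0$ with respect to~$\bu$ vanishes on $(N,N)$.
The functions $t$, $\bx$, $\varphi$, $\bu$ and~$\D\eta$ take arbitrary values on~$\Es$, so this Hessian is zero.
By Lemma~\ref{lem:Harm}, $\p\Lambda_0/\p\varphi$ depends only on $(t,\bx)$.
This proves~\eqref{eq:Point}.
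\end{proof}

\begin{theorem}\label{thm:Syms}
A pair $(\Lambda,\zeta)$ is a generalized symmetry of the problem~\eqref{eq:WW} with $g=0$
if and only if it is of the form~\eqref{eq:Point} with
\begin{gather}\label{eq:Params}
c=c_0+(b+2\lambda)t,\quad \bY=\lambda\bx+\Omega\bx+\mathbf p_0+t\mathbf p_1,\quad h=h_0-\mathbf p_1\cdot\bx,
\end{gather}
where $b$, $\lambda$, $c_0$ and $h_0$ are constants with $\sigma(2b+\lambda)=0$,
$\mathbf p_0$ and $\mathbf p_1$ are constant vectors, and $\Omega$ is a constant skew-symmetric matrix.
In particular, all generalized symmetries are Lie symmetries.
Their algebra has dimension $\frac12n(n+3)+4$ if $\sigma=0$ and $\frac12n(n+3)+3$ if $\sigma\ne0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Point}, it suffices to substitute~\eqref{eq:Point} into the determining equations.
The function $(\p_t+\bu\cdot\nabla)(y-\eta)$ vanishes on the surface,
so its gradient there is its $y$-derivative $N\cdot\bu_y=-\D\cdot V$ times~$N$.
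This gives the identity
\[
\mathfrak DN+(\D\cdot V)N=-(\nabla^2\varphi)N,
\]
where $\nabla^2\varphi$ is the Hessian matrix.
With its help, the equation~\eqref{eq:S1'}, which is equivalent to~\eqref{eq:S1}, takes the form
\[
N\cdot\big(\bY_t+\nabla h+\varphi\nabla b+(b-c_t)\bu+(\nabla\bY+\nabla\bY^{\sf T})\bu\big)=0.
\]
Splitting it, we derive $\nabla b=0$, $\nabla h=-\bY_t$ and $\nabla\bY+\nabla\bY^{\sf T}=2\lambda I$ with $2\lambda:=c_t-b$.
Hence $\bY=\lambda(t)\bx+\Omega(t)\bx+\mathbf p(t)$ with skew-symmetric~$\Omega$.
The equation~\eqref{eq:S0} is now equivalent to $\Delta h=0$.
Since $\bY_t$ is the gradient of a harmonic function, $\Omega$ and~$\lambda$ are constant,
and $h=h_0(t)-\mathbf p_t\cdot\bx$.

These relations imply the identity
\begin{gather}\label{eq:Id}
\p_t\Lambda+\bu\cdot\nabla\Lambda=cq_t+\bY\cdot\nabla q+2(b+\lambda)q+b_t\varphi+h_t,
\end{gather}
which holds for arbitrary~$\varphi$.
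Let $Y$ be the horizontal part of~$\bY$.
On~$\Es$,
\[
cq_t+\bY\cdot\nabla q+q_y\zeta=\sigma(c\D_t+Y\cdot\D)\kappa,\qquad
\D\cdot(M\D\zeta)=(c\D_t+Y\cdot\D+\lambda)\kappa.
\]
The first equality follows from $q=\sigma\kappa$.
The second one states that $\kappa$ is invariant under rigid motions and is homogeneous of degree~$-1$ under dilations.
Thus~\eqref{eq:S2} is equivalent to
\[
\sigma(2b+\lambda)\kappa+b_t\varphi+h_t=0,
\]
that is, to $\sigma(2b+\lambda)=0$, $b_t=0$ and $h_t=0$.
This gives~\eqref{eq:Params}, and all the steps are reversible.
\end{proof}

\section{Conservation laws}\label{sec:CLs}

We use two standard facts from~\cite[Section~4.3]{olve1993}.

(A) The Laplace equation is in the Kovalevskaya form with respect to~$y$.
Hence any tuple~$\mathsf F$ with $\dv\mathsf F=0$ on~$\E$ can be changed by a tuple vanishing on~$\E$ so that
\begin{gather}\label{eq:Char}
\dv\mathsf F=\Lambda\,\Delta\varphi
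\end{gather}
identically, for a bulk function~$\Lambda$ obtained by integration by parts.
The restriction of~$\Lambda$ to~$\E$ is uniquely determined.
It is zero if and only if $\mathsf F^\mu=\p_\nu U^{\mu\nu}$ on~$\E$ with skew-symmetric~$U$ \cite[Theorem~4.26]{olve1993}.
We call this restriction the \emph{characteristic} of the conservation law.

(B) In two or more independent variables, a tuple of everywhere defined differential functions
whose total divergence is identically zero is the total divergence of a skew-symmetric matrix of such functions
\cite[Theorem~4.24]{olve1993}.

\medskip

Let $(\mathsf F,\mathsf J)$ be a conserved current normalized by~\eqref{eq:Char}.
The function $\mathsf F\cdot\mathsf N-\Div\mathsf J$ vanishes on~$\Es$.
Applying Hadamard's lemma in the coordinates of Section~\ref{sec:Coords} and integrating by parts, we obtain an identity
\begin{gather}\label{eq:CharS}
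\mathsf F\cdot\mathsf N=\zeta\mathcal P+\vartheta\mathcal K+\sum_j\rho_j\,\p_y^j\Delta\varphi+\Div\mathsf J'
\end{gather}
with surface functions $\zeta$, $\vartheta$, $\rho_j$ and~$\mathsf J'$, where the sum is finite.

\begin{lemma}\label{lem:Noether}
If the identities~\eqref{eq:Char} and~\eqref{eq:CharS} hold, then $(\Lambda,\zeta)$ is a generalized symmetry of~\eqref{eq:WW}.
\end{lemma}

\begin{proof}
Applying the Euler operator to~\eqref{eq:Char} and restricting to~$\E$, we get~\eqref{eq:S0}.
Take a local analytic solution of~\eqref{eq:WW} and an arbitrary smooth variation $(f,\xi)$ of it with small compact support.
By the divergence theorem,
the integrals of $\dv\mathsf F$ over $\{y<\eta\}$ and of $\mathsf F\cdot\mathsf N$ over the surface have the same variation.
In view of~\eqref{eq:Char}, \eqref{eq:S0} and Green's formula, the first variation is
\[
\int_{y<\eta}\Lambda\,\Delta f\,{\rm d}t\,{\rm d}\bx=\int(\Lambda\,N\cdot\nabla f-f\,N\cdot\nabla\Lambda)\,{\rm d}t\,{\rm d}x.
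\]
In view of~\eqref{eq:CharS}, the second one is
\[
\int\Big(\zeta\,\delta\mathcal P+\vartheta\,\delta\mathcal K+\sum_j\rho_j\,\p_y^j\Delta f\Big){\rm d}t\,{\rm d}x
\]
with $\delta\mathcal P$ and $\delta\mathcal K$ from~\eqref{eq:Lin}.
The function~$\xi$ and the traces of $f$, $N\cdot\nabla f$ and finitely many $\p_y^j\Delta f$
can be prescribed as independent test functions.
The coefficient of $N\cdot\nabla f$ gives $\vartheta=-\Lambda$.
The coefficients of~$f$ and~$\xi$ then give~\eqref{eq:S1} and~\eqref{eq:S2} along the chosen solution.
Such solutions realize all finite jets of points of~$\Es$.
\end{proof}

\begin{lemma}\label{lem:Triv}
A conserved current of~\eqref{eq:WW} with zero characteristic is trivial.
\end{lemma}

\begin{proof}
By~(A), after subtracting a trivial current we can assume that $\mathsf F=0$.
Express $T$ and~$J$ in the coordinates~\eqref{eq:Coords1}, and let
\[
\zeta:=\sum_\alpha(-\D)^\alpha\frac{\p T}{\p(\D^\alpha\psi)}.
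\]
For arbitrary~$\eta$ and~$\psi$, the function $\Div\mathsf J$ equals
$\sum_\alpha T_{\D^\alpha\psi}\D^\alpha$ applied to the expression~\eqref{eq:Ber}.
Integrating by parts, we obtain~\eqref{eq:CharS} with $\mathsf F=0$ and this~$\zeta$.
By Lemma~\ref{lem:Noether}, $(0,\zeta)$ is a symmetry.
Theorem~\ref{thm:Syms} then implies $\zeta=0$.

Integrating $\frac{\rm d}{{\rm d}s}T|_{\psi\to s\psi}$ over $s\in[0,1]$,
we see that $T-T|_{\psi=0}$ is a total $x$-divergence.
Thus, modulo a trivial current, $T$ does not involve~$\psi$.
Then $\D_tT+\D\cdot J=0$ holds identically in $\eta$ and~$\psi$.
Setting $\psi=0$ and using~(B), we conclude that $(T,J|_{\psi=0})$ is trivial.
It remains to consider $(0,\hat J)$, where $\hat J:=J-J|_{\psi=0}$ satisfies $\D\cdot\hat J=0$ identically.
For $n\geqslant3$, it is trivial by~(B), where $t$ is a parameter and $\psi$ and the $\D_t^j\eta$ are the dependent variables.
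For $n=2$, $\hat J$ is a function of~$t$ that vanishes at $\psi=0$, and hence $\hat J=0$.
\end{proof}

\begin{theorem}\label{thm:CLs}
Each conservation law of the problem~\eqref{eq:WW} with $g=0$ contains exactly one conserved current of the form
\begin{gather}\label{eq:Currents}
B=\Lambda-cq,\quad F=\Lambda\bu-q\bY,\quad T=-\sigma c|N|,\quad J=\sigma\Big(\zeta\frac{\D\eta}{|N|}-|N|Y\Big),
\end{gather}
where $(\Lambda,\zeta)$ is a symmetry from Theorem~\ref{thm:Syms} with $b=n\lambda$, and $Y$ is the horizontal part of~$\bY$.
All these currents are conserved.
Consequently, for any~$g$ the space of conservation laws has dimension
$\frac12n(n+3)+3$ if $\sigma=0$ and $\frac12n(n+3)+2$ if $\sigma\ne0$.
\end{theorem}

\begin{proof}
For a symmetry from Theorem~\ref{thm:Syms}, the identity~\eqref{eq:Id} gives
\[
\p_t(\Lambda-cq)+\nabla\cdot(\Lambda\bu-q\bY)=\Lambda\,\Delta\varphi+(b-n\lambda)q.
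\]
Let $b=n\lambda$.
Then~\eqref{eq:Char} holds, and $\mathsf F\cdot\mathsf N=q\zeta=\sigma\kappa\zeta$ on~$\Es$.
For $\sigma=0$, this proves~\eqref{eq:CC}.
For $\sigma\ne0$, we have $b=\lambda=0$ and $c=c_0$.
The invariance of area under rigid motions yields
\[
\D\eta\cdot\D\zeta/|N|=\D_t(c|N|)+\D\cdot(|N|Y),
\]
and thus $\Div\mathsf J=\sigma\kappa\zeta$.
So~\eqref{eq:Currents} is a conserved current with the characteristic~$\Lambda$.
Different currents of this form have different characteristics and are therefore inequivalent.

Conversely, consider any conserved current normalized by~\eqref{eq:Char}.
By Lemma~\ref{lem:Noether} and Theorem~\ref{thm:Syms},
its characteristic is $L\varphi+h$, where $L:=c\p_t+\bY\cdot\nabla+b$ and~$h$ are given by~\eqref{eq:Params}.
Hence the linearization of~$\Lambda$ at $\varphi=0$ is $L+Q\Delta$ for a linear differential operator~$Q$.
The part of $\Lambda\,\Delta\varphi$ that is quadratic in~$\varphi$ is a total divergence, which means
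\[
\Delta(L+Q\Delta)+(L+Q\Delta)^*\Delta=0.
\]
Since $\Delta L=(L+2\lambda)\Delta$ and $L^*=-L+2b-c_t-n\lambda$, this equality reduces to
\[
\big(b-n\lambda+\Delta(Q+Q^*)\big)\Delta=0.
\]
Comparing the orders of the operators, we obtain $b=n\lambda$.
Subtracting the current~\eqref{eq:Currents} with the same characteristic leaves a trivial current by Lemma~\ref{lem:Triv}.
\end{proof}

The currents~\eqref{eq:Currents} are the Noether currents of Luke's Lagrangian~\cite{luke1967}.
To compare the result with~\cite{benj1982,olve1983}, call a surface function~$T$ a \emph{conserved surface density}
if~\eqref{eq:CC} holds with $B=0$ for some~$F$ and~$J$.
Call it \emph{trivial} if $T=G\cdot N+\D\cdot C^0$ on~$\Es$, where $G$ is a bulk vector function with $\nabla\cdot G=0$ on~$\E$.

\begin{corollary}\label{cor:Densities}
A basis of the space of conserved surface densities of the problem~\eqref{eq:WW} with $g=0$, modulo trivial ones,
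is formed by the independent components of
\[
\eta,\quad \psi N,\quad \big(x\eta,\tfrac12\eta^2\big)-t\psi N,\quad \psi\,\bx\wedge N,\quad \tfrac12\psi\chi_0+\sigma|N|
\]
and, only if $\sigma=0$, by $\psi\,\bx\cdot N-\frac12(n+2)t\psi\chi_0$.
For $n=3$ there are twelve of them if $\sigma=0$ and eleven otherwise.
For $n=2$ these numbers are eight and seven.
\end{corollary}

\begin{proof}
The bulk densities in~\eqref{eq:Currents} are spanned by the components of
\[
1,\quad \bu,\quad \bx-t\bu,\quad \bx\wedge\bu,\quad \tfrac12|\bu|^2
\quad\mbox{and, for $\sigma=0$,}\quad \bx\cdot\bu+n\varphi-\tfrac12(n+2)t|\bu|^2.
\]
Each of them is of the form $\nabla\cdot G$ on~$\E$;
for example, $|\bu|^2=\nabla\cdot(\varphi\bu)$ and $\bx\cdot\bu+n\varphi=\nabla\cdot(\varphi\bx)$.
By~\eqref{eq:TrivDens}, the pair of densities $(\nabla\cdot G,T)$ can be replaced by $(0,T+G\cdot N)$.
This produces the listed functions.
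They span the quotient space by Theorem~\ref{thm:CLs} and~\eqref{eq:TrivDens}.

Suppose that a linear combination of them is trivial.
Then the corresponding conservation law contains a current with $B=T=0$.
Multiply this current by a compactly supported function of~$t$ that equals one on an interval.
The product is again conserved.
Its characteristic vanishes for large~$|t|$ and is polynomial in~$t$ by Theorem~\ref{thm:CLs}, so it is zero.
On the above interval, it agrees with the original characteristic, which is polynomial in~$t$ and hence is zero as well.
Thus all the coefficients of the combination vanish.
\end{proof}

\section{Conclusion}\label{sec:Conclusion}

We have described all generalized symmetries and all local conservation laws of the irrotational water-wave problem
in every space dimension, with or without gravity and surface tension.
For $n=2$ and $n=3$, no objects beyond those found by Benjamin and Olver exist.
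In particular, the infinite hierarchies of local conservation laws of integrable long-wave models
have no local counterparts for the full problem.

The decisive step is the estimate~\eqref{eq:Drop}.
In the adapted coordinates, the trace of the bulk component of a symmetry
has lower order than its dependence on time derivatives would suggest.
Lemma~\ref{lem:Rigid} converts this cancellation on the surface into a restriction in the bulk.
The planar case is the harder one, since there the Laplace equation has integrals
and thus admits nonlinear generalized symmetries of arbitrarily high order.

The classification concerns densities and fluxes that are smooth and local in the sense of Section~\ref{sec:Notions}.
It says nothing about nonlocal first integrals,
such as the residues of the analytically continued planar flow found in~\cite{dyac2019}.
It also leaves open whether an integral with a local density can be conserved without admitting local fluxes.
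Other natural problems to which the same coordinates may be applied
are waves under an elastic sheet and waves on an interface between two fluids.

\end{document}
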